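\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title[Slightly compressible fluids: a short proof]{Slightly compressible fluids in a bounded domain: a short proof of the Disconzi--Ebin theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorems of Disconzi and Ebin on inviscid slightly compressible fluids in a bounded domain. These state that the density has one more derivative than the velocity, and that the motion converges to an incompressible one in the Sobolev space of the initial velocity. Two material derivatives of the Euler equations produce a symmetric system whose energy identity has no boundary term. Weber's formula then compares the two flows. The argument is the same in every dimension $n$ and for every integer $s>\frac n2+1$.
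\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of Theorems 3.1 and 3.2 of Disconzi and Ebin \cite{DE}. Those theorems concern a barotropic fluid with large sound speed $\sqrt k$, confined by a solid wall, whose initial state is nearly incompressible. The first says that if the velocity starts in $H^s$, its divergence in $H^s$ and the density in $H^{s+1}$, then they stay in these spaces. The second says that as $k\to\infty$ the velocity converges in $H^s$ to that of an incompressible motion, while the density converges to $1$ in $H^{s+1}$. We state both in section \ref{main} and compare our proof with earlier work in section \ref{review}.

The idea is as follows. Put $U=(u,\sqrt k\log\rho)$, where $u$ is the velocity and $\rho$ the density, and denote the material derivative by a dot. The hypotheses on the data imply that $U$ and $\dot U$ are both bounded in $H^s$ at time zero, and the task is to keep them so. The equation for $\dot U$ does not do this directly, because its source is large and lies only in $H^{s-1}$. But in the equation for $k^{-1/2}\ddot U$, the source has the same size and regularity as the unknown. Moreover the normal component of $\ddot u$ on the wall is a polynomial in $u$ and $\dot u$, and can be subtracted off. What remains is an ordinary energy estimate.

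That estimate is made in Euler coordinates. For the convergence we use Lagrange coordinates, that is, the flow $\zeta$ of $u$ and the flow $\eta$ of the incompressible velocity $v$:
\[
\partial_t\zeta=u\circ\zeta,\qquad \partial_t\eta=v\circ\eta,\qquad \zeta(0)=\eta(0)=\id .
\]
Both accelerations are gradients, and this allows us to compare the flows in $H^s$ without losing a derivative.

Besides standard facts about Sobolev spaces, we assume only the classical local existence theorems for the two problems, with $k$ fixed in the compressible case. They are stated in the appendix. No result of \cite{DE} is used.

\section{Equations of Motion}

Let $\Om\subset\RR^n$ be a bounded domain with smooth boundary. We extend its outward unit normal to a smooth, compactly supported vector field $\nu$ on $\RR^n$. We write $\nabla_w=w^i\partial_i$ and $u^i_j=\partial_ju^i$, and sum over repeated indices. For a smooth pressure law with $p'>0$, the compressible problem is
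\begin{equation}\label{comp}
\partial_tu+\nabla_uu=-\frac1\rho\nabla p(\rho),\qquad
\partial_t\rho+\dive(\rho u)=0,\qquad
\langle u,\nu\rangle|_{\partial\Om}=0 .
\end{equation}
The incompressible problem is
\begin{equation}\label{incomp}
\partial_tv+\nabla_vv=-\nabla\pi,\qquad \dive v=0,\qquad
\langle v,\nu\rangle|_{\partial\Om}=0 .
\end{equation}
We denote by $Q$ the $L^2$-orthogonal projection onto gradients, and put $P=I-Q$.

Let $D=\partial_t+\nabla_u$, so that $\dot g=Dg$, and set
\[
k=p'(1),\quad \ep=k^{-1/2},\quad f=\log\rho,\quad r=f/\ep,\quad
\beta(f)=p'(e^f)/k,\quad U=(u,r).
\]
On pairs $(w,q)$, with $w$ a vector field and $q$ a function, define
\[
L(w,q)=(\beta(f)\nabla q,\ \dive w),\qquad L_0(w,q)=(\nabla q,\ \dive w).
\]
The differential equations in \eqref{comp} become $(\ep D+L)U=0$, or
\begin{equation}\label{Udot}
\dot U=(\dot u,\dot r)=\big(-k\beta(f)\nabla f,\ -\sqrt k\,\dive u\big).
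\end{equation}
In particular $\dot u$ is a gradient and $\dot r$ has mean zero.

We differentiate these equations twice along the flow. For any matrices $A^i$,
\[
[D,A^i\partial_i]=(\dot A^i-A^ju^i_j)\,\partial_i .
\]
Thus $L_1=[D,L]$ and $L_2=[D,L_1]$ are first order operators in $x$. Since $\dot f=-\dive u$ and $Du^i_j=\partial_j\dot u^i-u^l_ju^i_l$, their coefficients are linear combinations, with numerical factors, of
\begin{equation}\label{coeff}
\gamma(f)\,u^i_j\quad\text{for }L_1,\qquad\quad
\gamma(f)\,\partial_j\dot u^i\ \text{ and }\ \gamma(f)\,u^i_ju^l_m\quad\text{for }L_2,
\end{equation}
where $\gamma$ is one of $1,\beta,\beta',\beta''$. Applying $D$ twice to $(\ep D+L)U=0$ gives
\begin{align}
(\ep D+L)\dot U&=-L_1U,\label{first}\\
(\ep D+L)\ddot U&=-2L_1\dot U-L_2U.\label{second}
\end{align}

Finally, let $\partial_\tau=\ep\,\partial_t$. Separating the part with constant coefficients, we write $\ep D+L=\partial_\tau+L_0+\ep B$, where
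\[
B=B^i\partial_i,\qquad
B(w,q)=\big(\nabla_uw+\ep^{-1}(\beta(\ep r)-1)\nabla q,\ \nabla_uq\big).
\]
The equations for $U$ and $\dot U$ then read
\begin{equation}\label{recursion}
\partial_\tau U=-(L_0+\ep B)U,\qquad
\partial_\tau\dot U=-(L_0+\ep B)\dot U-L_1U .
\end{equation}

\section{The Pressure Law, Main Theorems, and discussion}

\subsection{Main results}\label{main}

The norms of $H^m=H^m(\Om)$ and $H^m(\partial\Om)$ are denoted $\|\cdot\|_m$ and $\|\cdot\|_{\partial,m}$. On a time interval $I$ we use the space and the time-dependent norm
\[
X^m=\bigcap_{j=0}^mC^j(I,H^{m-j}),\qquad
\tn{g}_m=\sum_{j=0}^m\|\partial_\tau^jg(t)\|_{m-j}.
\]
Fix $s>\frac n2+1$. We take $s$ to be an integer, as is implicit in \cite{DE}, where $s$ counts compatibility conditions and derivatives of $p$. Let $p_k$, $k\ge1$, be smooth pressure laws with $p_k'(1)=k$.

\begin{assump}\label{law}
There are positive constants $a_0,a_1$ such that
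\[
|p_k^{(\ell)}(\lambda)|\le a_1k\qquad\text{for }1\le\ell\le s+2\text{ and }|\lambda-1|\le a_0/\sqrt k .
\]
\end{assump}

Up to the values of the constants, this is Assumption 3.1 of \cite{DE} restricted to constant densities. For large $k$ it gives $k/2\le p_k'\le2k$ on the indicated interval. Our densities will stay in the interior of that interval. We may therefore change $p_k$ outside it so that $p_k'$ is positive everywhere and constant near $0$ and $\infty$.

We next recall the compatibility conditions. Let $\mathscr Y$ be the space of data $U_0=(u_0,r_0)$ with finite norm $\|u_0\|_s+\|\dive u_0\|_s+\|r_0\|_{s+1}$. By \eqref{Udot}, such data have both $U(0)$ and $\dot U(0)$ in $H^s$. The equations \eqref{recursion} determine $\partial_t^jU(0)$ and $\partial_t^j\dot U(0)$ recursively. By the product estimate \eqref{product}, for $j\le s$ and fixed $k$ these lie in $H^{s-j}$ and depend continuously on $U_0\in\mathscr Y$. Hence
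\begin{equation}\label{phi}
\varphi_j(U_0)=\partial_t^{j-1}\big(\langle\dot u,\nu\rangle+\langle u,\nabla_u\nu\rangle\big)\Big|_{t=0,\ x\in\partial\Om},\qquad 1\le j\le s,
\end{equation}
defines a continuous map $\varphi_j:\mathscr Y\to H^{s+\frac12-j}(\partial\Om)$.

The condition of order zero is $\langle u_0,\nu\rangle=0$ on $\partial\Om$, and the condition of order $j$ is $\varphi_j=0$. These are the conditions of \cite{DE}. The expression differentiated in \eqref{phi} is $(\partial_t+\nabla_u)\langle u,\nu\rangle$, and a function vanishing on $\partial\Om$ has zero tangential derivatives there. So by induction, if $U_0\in H^{j+1}$ satisfies the conditions of order less than $j$, then
\begin{equation}\label{usual}
\varphi_j(U_0)=\langle\partial_t^ju(0),\nu\rangle|_{\partial\Om} .
\end{equation}

\begin{assump}\label{data}
The data $u_{0k}$ and $\rho_{0k}=e^{f_{0k}}$ satisfy the compatibility conditions up to order $s$, and for some constant $a_2$
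\[
\|u_{0k}\|_s\le a_2,\qquad \|\dive u_{0k}\|_s\le\frac{a_2}{\sqrt k},\qquad
\|f_{0k}\|_{s+1}\le\frac{a_2}{k}.
\]
\end{assump}

\begin{theorem}\label{thm1}
Under Assumptions \ref{law} and \ref{data} there are positive constants $k_0,T_0,K$ with the following property. For $k>k_0$, the problem \eqref{comp} with pressure law $p_k$ and data $u_{0k},\rho_{0k}$ has a unique solution $(u_k,\rho_k)\in X^s$ on $[0,T_0]$. At each time $\rho_k(t)\in H^{s+1}$ and $\dive u_k(t)\in H^s$, and
\begin{equation}\label{bound}
k\,\|f_k(t)\|_{s+1}+\sqrt k\,\|\dive u_k(t)\|_s\le K .
\end{equation}
\end{theorem}

Let $T(k)\ge T_0$ be the supremum of the times up to which the solution exists and has this additional regularity.

\begin{theorem}\label{thm2}
Suppose also that $u_{0k}\to v_0$ in $H^s$ as $k\to\infty$. Then for some $T>0$ the problem \eqref{incomp} has a unique solution $v\in C([0,T],H^s)$ with $v(0)=v_0$. For every such $T$ we have $T(k)>T$ when $k$ is large, and
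\[
u_k(t)\to v(t)\ \text{ in }H^s,\qquad \rho_k(t)\to1\ \text{ in }H^{s+1},
\]
uniformly for $t\in[0,T]$.
\end{theorem}

\begin{rema}
Theorems \ref{thm1} and \ref{thm2} contain Theorems 3.1 and 3.2 of \cite{DE}. The later sections of \cite{DE}, on differentiable dependence on the data and on asymptotic approximation, treat separate results which we do not take up.
\end{rema}

\subsection{Discussion and earlier work}\label{review}

Ebin proved the convergence of the velocities in the periodic case \cite{E1} and in bounded domains \cite{E3}. Convergence in the norm of the data was also studied by Beir\~ao da Veiga \cite{BV2}. Klainerman and Majda \cite{KM} developed the Eulerian approach to the limit, and Schochet \cite{S} carried it out in bounded domains; see also \cite{A,Ch}. To our knowledge, \cite{DE} contains the only earlier proof of the additional regularity in the presence of a solid wall. Our proof differs from it in three places.

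(a) In \cite{DE} the bound \eqref{bound} comes from a wave equation for $f$ with an inhomogeneous Neumann condition. The energy identity produces boundary integrals containing up to four material derivatives. Their estimation is long, and is written out for $s=3$ and $n=2,3$. Here no boundary integral occurs, and we take two material derivatives whatever the value of $s$.

(b) Both proofs approximate the data by smoother compatible data. In \cite{DE} this is done with a Neumann series and an implicit function argument. Here it is done by $s$ explicit corrections.

(c) In \cite{DE} the convergence rests on the smoothness, proved in \cite{E1}, of certain nonlocal maps on the group of $H^s$ diffeomorphisms. Here it follows from one identity and Gronwall's inequality.

Several ingredients are borrowed. The use of material derivatives to gain regularity, and the comparison of the flows in Lagrange coordinates, come from \cite{E1,E3,DE}. Lindblad and Luo \cite{LL} use material derivatives in a related way for a free boundary. Estimating time derivatives first and recovering space derivatives from the equations is the method of \cite{S}, and norms built from $\ep\partial_t$ appear in \cite{A,Ch}. The order by order correction of the data follows Rauch and Massey \cite{RM}. Weber's formula and the bilinear estimate \eqref{bilinear} are the basis of Constantin's local theory of the incompressible equations \cite{Co}; see also \cite{PR}. The point we add is that the corrected second derivative $Z$ of \eqref{Z} reduces \eqref{bound} to the usual energy method.

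\section{Estimates for $\dot u$ and $\dot f$}\label{estimates}

From now on we drop the subscript $k$. Given $R$ and $T$, the letter $K$ denotes constants depending only on $\Om,s,a_0,a_1,a_2,R,T$, and ``$k$ large'' refers to a threshold depending on the same quantities. By Sobolev embedding we can fix $\theta>0$, independent of $k$, such that $\|f\|_s\le\theta\ep$ implies $|e^f-1|<a_0\ep$.

\begin{prop}\label{apriori}
Let $U\in X^{s+1}$ be a solution on $[0,T']$, $T'\le T$, whose data satisfy Assumption \ref{data}. Suppose that $\|u\|_s\le R$ and $\|f\|_s\le\theta\ep$ on $[0,T']$. If $k$ is large, then \eqref{bound} holds on $[0,T']$.
\end{prop}

\begin{proof}
Let $\Lambda(t)=\tn{\dot U}_s$, which is finite because $U\in X^{s+1}$. We shall show that $\Lambda\le K$.

\smallskip
\emph{Step 1. The coefficients.} We have $\|U\|_s\le K$ and $\frac12\le\beta\le2$. By Assumption \ref{law}, the functions $\beta(f)$ and $r\mapsto\ep^{-1}(\beta(\ep r)-1)$ have derivatives of orders $0,\dots,s+1$ bounded by $K$ on the interval where $|\rho-1|\le a_0\ep$. The first equation of \eqref{recursion}, with \eqref{algebra}, bounds $\|\partial_\tau^{j+1}U\|_{s-j-1}$ in terms of the $\|\partial_\tau^iU\|_{s-i}$ with $i\le j$. Hence, by induction,
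\begin{equation}\label{UB}
\tn U_s+\tn{B^i}_s\le K .
\end{equation}
Since $s-1>\frac n2$, it follows from \eqref{coeff} and \eqref{algebra} that for any $W\in X^s$
\begin{equation}\label{ops}
\begin{gathered}
\tn{L_1W}_{s-1}+\tn{BW}_{s-1}+\tn{(\ep D+L)W}_{s-1}\le K\tn W_s,\\
\tn{L_2U}_{s-1}\le K(1+\Lambda).
\end{gathered}
\end{equation}
The same induction, applied to the second equation of \eqref{recursion}, gives $\Lambda\le K(1+\|\dot U\|_s)$. So by \eqref{Udot} and Assumption \ref{data},
\begin{equation}\label{initial}
\Lambda(0)\le K .
\end{equation}

\smallskip
\emph{Step 2. The boundary condition.} The vector field $D$ is tangent to $[0,T']\times\partial\Om$, so we may apply it twice to $\langle u,\nu\rangle=0$. On $\partial\Om$ we get
\begin{equation}\label{wall}
\langle\dot u,\nu\rangle=-\langle u,\dot\nu\rangle,\qquad
\langle\ddot u,\nu\rangle=-2\langle\dot u,\dot\nu\rangle-\langle u,\ddot\nu\rangle ,
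\end{equation}
where $\dot\nu=\nabla_u\nu$ and $\ddot\nu=\nabla_{\dot u}\nu+u^iu^j\partial_i\partial_j\nu$. In all of $\Om$, define
\begin{equation}\label{Z}
G=\Big(\big(2\langle\dot u,\dot\nu\rangle+\langle u,\ddot\nu\rangle\big)\nu,\ 0\Big),\qquad
Z=\ep(\ddot U+G).
\end{equation}
By \eqref{wall}, the vector part of $Z$ is tangent to $\partial\Om$. Since $G$ is a polynomial in $u$ and $\dot u$, of degree one in $\dot u$ and with smooth coefficients, $\tn G_s\le K(1+\Lambda)$. By \eqref{second},
\begin{equation}\label{Zeq}
(D+\ep^{-1}L)Z=F,\qquad F=-2L_1\dot U-L_2U+(\ep D+L)G .
\end{equation}
Both $Z$ and $F$ belong to $X^{s-1}$. From \eqref{ops} and $\ep\ddot U=\partial_\tau\dot U+\ep\nabla_u\dot U$ we obtain
\begin{equation}\label{ZF}
\tn Z_{s-1}+\tn F_{s-1}\le K(1+\Lambda).
\end{equation}

\smallskip
\emph{Step 3. The energy.} Let $S(w,q)=(\beta^{-1}w,q)$, so that $SL=L_0$. If $W=(w,q)\in X^1$ and $w$ is tangent to $\partial\Om$, then
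\[
\int_\Om\langle SLW,W\rangle=\int_\Om\dive(qw)=0 .
\]
Since $u$ is also tangent, it follows that
\[
\frac d{dt}\int_\Om\langle SW,W\rangle
=\int_\Om\big\langle(\dot S+S\dive u)W+2S(D+\ep^{-1}L)W,\ W\big\rangle .
\]
Here $\dot\beta=-\beta'(f)\dive u$, so $|\dot S|\le K$. Therefore
\begin{equation}\label{energy}
\|W(t)\|_0^2\le K\|W(0)\|_0^2+K\int_0^t\big(\|W\|_0^2+\|(D+\ep^{-1}L)W\|_0^2\big).
\end{equation}

We apply this to $Y=\partial_\tau^{s-1}Z$. Since $D+\ep^{-1}L=\partial_t+\ep^{-1}L_0+B$, equation \eqref{Zeq} gives
\[
(D+\ep^{-1}L)\partial_\tau^mZ=F_m,\qquad
F_m=\partial_\tau^mF-\sum_{j=1}^m\binom mj(\partial_\tau^jB^i)\,\partial_i\partial_\tau^{m-j}Z .
\]
For $m=s-1$, the two factors in the sum lie in $H^{s-j}$ and $H^{j-1}$. So \eqref{product}, \eqref{UB} and \eqref{ZF} give $\|F_{s-1}\|_0\le K(1+\Lambda)$.

The function $Y$ is only in $X^0$, so we first use difference quotients. Put $Z'=\partial_\tau^{s-2}Z\in X^1$ and $\Delta_\sigma g=\ep\sigma^{-1}(g(t+\sigma)-g(t))$. Then \eqref{energy} holds for $W=\Delta_\sigma Z'$, and
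\[
(D+\ep^{-1}L)\Delta_\sigma Z'=\Delta_\sigma F_{s-2}-(\Delta_\sigma B^i)\,\partial_iZ'(t+\sigma).
\]
Now $F_{s-2}$ is a $C^1$ curve in $L^2$, and $B^i$ is $C^1$ in $(t,x)$. As $\sigma\downarrow0$, the right side therefore tends to $F_{s-1}$, while $\Delta_\sigma Z'\to Y$. Both limits hold in $L^2$, uniformly on compact subsets of $[0,T')$. Using \eqref{initial} and \eqref{ZF}, we conclude that on $[0,T']$
\begin{equation}\label{Y}
\|Y(t)\|_0^2\le K+K\int_0^t\Lambda^2 .
\end{equation}

\smallskip
\emph{Step 4. Space derivatives.} Let $0\le j\le s-1$. The field $\partial_\tau^j\dot u$ is a gradient, with normal component given by \eqref{wall}, and $\partial_\tau^j\dot r$ has mean zero. We apply the Neumann estimate \eqref{Qest} to the former and Poincar\'e's inequality to the latter. Together with \eqref{recursion}, \eqref{UB} and \eqref{ops}, this gives
\begin{align*}
\|\partial_\tau^j\dot U\|_{s-j}
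&\le K\|L_0\partial_\tau^j\dot U\|_{s-j-1}+K\|\partial_\tau^j\langle u,\dot\nu\rangle\|_{s-j}\\
&\le K\|\partial_\tau^{j+1}\dot U\|_{s-j-1}+K(1+\ep\Lambda).
\end{align*}
Also $\partial_\tau\dot U=Z-\ep G-\ep\nabla_u\dot U$, so
\[
\|\partial_\tau^s\dot U\|_0\le\|Y\|_0+K(1+\ep\Lambda).
\]
Descending from $j=s$ to $j=0$, we find $\Lambda\le K(1+\|Y\|_0+\ep\Lambda)$. For large $k$ the last term is absorbed on the left. Then \eqref{Y} and Gronwall's inequality give $\Lambda\le K$.

\smallskip
\emph{Step 5. Conclusion.} By \eqref{Udot} we now have $\|\dive u\|_s\le K/\sqrt k$ and $\|\nabla f\|_s\le K/k$. Mass is conserved, so at some point of $\Om$ the density $\rho(t)$ equals the mean of $\rho_0$. At that point $|f|\le\sup|f_0|\le K/k$. The Poincar\'e and Sobolev inequalities then give $\|f\|_{s+1}\le K/k$.
\end{proof}

\section{Proofs of the Main Theorems}

Proposition \ref{apriori} concerns solutions in $X^{s+1}$, although its constants do not involve $\|u\|_{s+1}$. We therefore begin by approximating the data.

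\begin{lemma}\label{approx}
Fix $k$, and let $U_0\in\mathscr Y$ satisfy the compatibility conditions up to order $s$. Then $U_0$ is the limit in $\mathscr Y$ of data in $H^{s+1}$ that satisfy the same conditions.
\end{lemma}

\begin{proof}
We show, by induction on $j\le s$, that there is a sequence $U_0^\ell\in H^{s+1}$ which converges to $U_0$ in $\mathscr Y$ and satisfies the conditions up to order $j$.

For $j=0$ we proceed as in \cite{DE}. By \eqref{Qest}, $Qu_0\in H^{s+1}$. Choose smooth fields $w_\ell\to u_0$ in $H^s$, and take $U_0^\ell=(Pw_\ell+Qu_0,\ r_0)$.

Suppose we have such a sequence for $j-1$. Let $\Psi\in H^{s+1}$ have normal derivatives of orders $0,\dots,j-1$ equal to zero on $\partial\Om$, and $j$th normal derivative $\psi$. On $\partial\Om$, all derivatives of $\Psi$ of order less than $j$ vanish, and $\partial^\alpha\Psi=\nu^\alpha\psi$ for $|\alpha|=j$. Adding $\Psi$ to $U_0^\ell$ thus preserves the conditions of order less than $j$.

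Up to terms involving fewer than $j$ derivatives of the data, $\partial_t^jU(0)$ equals $(-\nabla_u-\ep^{-1}L)^jU(0)$. Since $u$ is tangent, adding $\Psi$ changes the boundary value of $\partial_t^jU(0)$ by exactly
\[
(-\ep)^{-j}A^j\psi,\qquad\text{where }A(w,q)=(\beta q\nu,\ \langle w,\nu\rangle).
\]
Let $e_j=(\nu,0)$ for even $j$ and $e_j=(0,1)$ for odd $j$. Then $A^je_j=\beta^{\lceil j/2\rceil}(\nu,0)$. By \eqref{usual}, the choice
\[
\psi_\ell=-(-\ep)^j\beta^{-\lceil j/2\rceil}\varphi_j(U_0^\ell)\,e_j,
\]
with $\beta$ evaluated at the data $U_0^\ell$, makes the condition of order $j$ hold.

By continuity, $\varphi_j(U_0^\ell)\to\varphi_j(U_0)=0$ in $H^{s+\frac12-j}(\partial\Om)$. The factors $\beta^{-\lceil j/2\rceil}$ are bounded in $H^{s+1}$, so $\psi_\ell\to0$ in $H^{s+\frac12-j}(\partial\Om)$ as well. By the trace theorem we can choose the corresponding $\Psi_\ell$ tending to zero in $H^{s+1}$. Then $U_0^\ell+\Psi_\ell$ is the required sequence.
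\end{proof}

Next we compare the two flows. Let $\xi=\zeta\circ\eta^{-1}$. This map takes the position of a particle in the incompressible motion to its position in the compressible one.

\begin{lemma}\label{compare}
Let $U\in X^s$ solve \eqref{comp} and let $v\in C([0,T'],H^s)$ solve \eqref{incomp} on $[0,T']$, $T'\le T$. Suppose $\|u\|_s\le R$ and $\|v\|_s\le R$. Then on $[0,T']$
\[
\|\xi-\id\|_s+\|u\circ\xi-v\|_s\le K\Big(\|u_0-v_0\|_s+\sup_{[0,T']}\|\dive u\|_{s-1}\Big).
\]
\end{lemma}

\begin{proof}
Put $\chi=\xi-\id$ and $w=u\circ\xi$. Composition with $\zeta$, $\eta$ or their inverses has norm at most $K$ on $H^{s-1}$ and $H^s$ (see the appendix). In particular $w$, $\chi$ and $\eta^{-1}$ are bounded by $K$ in $H^s$.

For a diffeomorphism $\phi$, let $\phi^*z=(z^j\circ\phi)\nabla\phi^j$ be the pullback of $z$ regarded as a one-form. Pullback takes gradients to gradients. Writing $\dot u=-\nabla h$, we have
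\[
\partial_t(\zeta^*u)=\nabla\big[(\tfrac12|u|^2-h)\circ\zeta\big].
\]
So $\zeta^*u-u_0$ is a gradient, which is Weber's formula. Likewise $\eta^*v-v_0$ is a gradient. We subtract, apply $(\eta^{-1})^*$, and use $\xi^*u=w+w^j\nabla\chi^j$. The result is
\begin{equation}\label{weber}
P(w-v)=P\big(z^j\nabla(\eta^{-1})^j-w^j\nabla\chi^j\big),\qquad z=(u_0-v_0)\circ\eta^{-1}.
\end{equation}
For functions $a$ and $b$, the curl of $a\nabla b$ has components $\partial_ia\,\partial_jb-\partial_ja\,\partial_ib$. Thus \eqref{Pest} gives
\begin{equation}\label{bilinear}
\|P(a\nabla b)\|_s\le K\|a\|_s\|b\|_s ,
\end{equation}
and \eqref{weber} yields $\|P(w-v)\|_s\le K(\|u_0-v_0\|_s+\|\chi\|_s)$.

The gradient part of $w-v$ is $Qw$. Since $\xi$ preserves $\partial\Om$ and $u$ is tangent,
\[
\dive w=(\dive u)\circ\xi+(u^i_j\circ\xi)\,\partial_i\chi^j,\qquad
\langle w,\nu\rangle=\langle w,\nu-\nu\circ\xi\rangle\ \text{ on }\partial\Om .
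\]
Moreover $\nu\circ\xi-\nu=\chi^j\int_0^1(\partial_j\nu)(x+\lambda\chi)\,d\lambda$ has $H^s$ norm at most $K\|\chi\|_s$. By \eqref{Qest}, $\|Qw\|_s\le K(\|\dive u\|_{s-1}+\|\chi\|_s)$. Adding the two parts,
\[
\|w-v\|_s\le K\big(\|u_0-v_0\|_s+\|\dive u\|_{s-1}+\|\chi\|_s\big).
\]
Finally $\chi\circ\eta=\zeta-\eta$ and $\partial_t(\zeta-\eta)=(w-v)\circ\eta$, so $\|\chi(t)\|_s\le K\int_0^t\|w-v\|_s$. Gronwall's inequality finishes the proof.
\end{proof}

Both main theorems follow from the next statement.

\begin{theorem}\label{master}
Let $v\in C([0,T],H^s)$ solve \eqref{incomp}, with $\|v\|_s\le R$. There is $\delta>0$, depending only on the quantities that determine $K$, with the following property. If $k$ is large, the data satisfy Assumption \ref{data}, and $\|u_0-v(0)\|_s\le\delta$, then \eqref{comp} has a unique solution in $X^s$ on $[0,T]$. On this interval \eqref{bound} holds, and
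\begin{equation}\label{rate}
\|\xi-\id\|_s+\|u\circ\xi-v\|_s\le K\big(\|u_0-v(0)\|_s+k^{-1/2}\big).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $u_0\in H^{s+1}$. By \eqref{usual} and Theorem \ref{localcomp}, there is a solution in $X^{s+1}$ on a maximal interval $[0,T^*)$. Let $C_0$ and $\delta_0$ be as in \eqref{nearid}, put $R_1=C_0(R+1)+1$, and consider the inequalities
\begin{equation}\label{boot}
\|u\|_s\le R_1,\qquad \|f\|_s\le\theta\ep .
\end{equation}
They are strict at $t=0$ if $\delta\le1$ and $k$ is large.

On any interval $[0,T']\subset[0,T]\cap[0,T^*)$ where \eqref{boot} holds, Proposition \ref{apriori} and Lemma \ref{compare}, with $R_1$ in place of $R$, give \eqref{bound} and \eqref{rate}. Choose $\delta$ so small and $k$ so large that the right side of \eqref{rate} is at most $\min(1,\delta_0)$. Then \eqref{nearid} gives
\[
\|u\|_s\le C_0\|u\circ\xi\|_s\le C_0(R+1)<R_1 .
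\]
Also $\|f\|_s\le K\ep^2<\theta\ep$ for large $k$. By continuity, \eqref{boot} and \eqref{bound} hold on all of $[0,T]\cap[0,T^*)$.

To show that $T^*>T$, it remains to bound $\|u\|_{s+1}$ on this interval. Let $\omega=\curl u$. Since $\dot u$ is a gradient, $\dot\omega$ is a quadratic form in $\nabla u$. For $|\alpha|\le s$, therefore, $D\partial^\alpha\omega$ is a linear combination of products of components of $\partial^{\alpha_1}\nabla u$ and $\partial^{\alpha_2}\nabla u$, with $|\alpha_1|+|\alpha_2|\le s$. By \eqref{product}, its $L^2$ norm is at most $K\|u\|_s\|u\|_{s+1}$. We integrate along particle paths and use \eqref{Qest}, \eqref{Pest} and \eqref{bound}:
\[
\|u(t)\|_{s+1}\le K(1+\|\omega(t)\|_s)\le K\Big(1+\|u_0\|_{s+1}+\int_0^t\|u\|_{s+1}\Big).
\]
Gronwall's inequality gives the bound, so $T^*>T$.

For general data, fix $k$ and take the sequence of Lemma \ref{approx}. We apply what we have just proved with $2a_2$ in place of $a_2$, and halve the resulting $\delta$. For large $\ell$ we obtain solutions $U^\ell$ on $[0,T]$ satisfying \eqref{boot} and \eqref{bound}, with constants independent of $\ell$.

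These solutions are bounded in $C([0,T],H^s)\cap C^1([0,T],H^{s-1})$. By compactness and the equation, a subsequence converges in $C^1([0,T]\times\overline\Om)$ to a solution $U$ with the given data. By weak compactness at each time, $U$ inherits \eqref{boot} and \eqref{bound}. In particular $f(t)\in H^{s+1}$ and $\dive u(t)\in H^s$.

By uniqueness, $U$ agrees with the $X^s$ solution of Theorem \ref{localcomp} as long as the latter exists. That solution is thus bounded in $H^s$, and extends to $[0,T]$. Lemma \ref{compare} now gives \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The fields $Pu_{0k}$ are bounded in $H^s$. By Theorem \ref{localincomp}, the incompressible motions with these data exist on a common interval $[0,T_0]$, with a common bound $R$. By \eqref{Qest},
\[
\|u_{0k}-Pu_{0k}\|_s=\|Qu_{0k}\|_s\le K/\sqrt k .
\]
So Theorem \ref{master} applies for all large $k$.
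\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The limit $v_0$ is divergence free and tangent to $\partial\Om$, so Theorem \ref{localincomp} provides $v$. If $v$ exists on $[0,T]$, the same theorem extends it to a longer interval, on which we apply Theorem \ref{master}. Hence $T(k)>T$ for large $k$, and \eqref{bound} gives $\|\rho_k-1\|_{s+1}\le K/k$.

By \eqref{rate}, $\xi_k\to\id$ and $u_k\circ\xi_k\to v$ in $H^s$, uniformly on $[0,T]$. The map $(g,\xi)\mapsto g\circ\xi^{-1}$ is continuous in $H^s$, and $v([0,T])$ is compact. Therefore $u_k=(u_k\circ\xi_k)\circ\xi_k^{-1}\to v$ in $H^s$, uniformly on $[0,T]$.
\end{proof}

\appendix

\section{Function spaces and standard results}

We collect the known results used above. For the facts on Sobolev spaces, see \cite{BB,LM,T}.

If $a,b\ge c\ge0$ and $a+b-c>\frac n2$, then
\begin{equation}\label{product}
\|gh\|_c\le K\|g\|_a\|h\|_b .
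\end{equation}
With the product and chain rules, this gives for integers $m>\frac n2$
\begin{equation}\label{algebra}
\tn{gh}_m\le K\tn g_m\tn h_m,\qquad
\tn{\gamma(g)}_m\le K\|\gamma\|_{C^m}(1+\tn g_m)^m .
\end{equation}
The $C^m$ norm is taken on any interval containing the range of $g$, and $K$ does not depend on $\ep$. The inequalities \eqref{algebra} remain true if all the sums defining $\tn{\cdot}_m$ are restricted to $j\le j_0$.

The trace theorem states that $\Psi\mapsto(\partial_\nu^j\Psi|_{\partial\Om})_{0\le j<m}$ is a bounded map from $H^m$ to $\prod_{j<m}H^{m-\frac12-j}(\partial\Om)$, and that it has a bounded right inverse.

The projections $P$ and $Q$ are bounded on $H^m$. Let $\curl w$ be the matrix $(\partial_iw^j-\partial_jw^i)$. For integers $m\ge1$ and $w\in H^1$,
\begin{align}
\|Qw\|_m&\le K\big(\|\dive w\|_{m-1}+\|\langle w,\nu\rangle\|_{\partial,m-\frac12}\big),\label{Qest}\\
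\|Pw\|_m&\le K\big(\|\curl w\|_{m-1}+\|w\|_0\big).\label{Pest}
\end{align}
In each case the left side is finite whenever the right side is.

Let $\mathscr D^s$ be the group of $H^s$ diffeomorphisms of $\overline\Om$; see \cite{EM,BB}. The map $(g,\xi)\mapsto g\circ\xi^{-1}$ is continuous from $H^s\times\mathscr D^s$ to $H^s$. Since it is linear in $g$, there are $C_0\ge1$ and $\delta_0>0$ such that
\begin{equation}\label{nearid}
\|g\circ\xi^{-1}\|_s\le C_0\|g\|_s\qquad\text{whenever }\|\xi-\id\|_s\le\delta_0 .
\end{equation}
If $u\in C([0,T],H^s)$ is tangent to $\partial\Om$ and $\|u\|_s\le R$, its flow $\zeta$ is a $C^1$ curve in $\mathscr D^s$. For integers $0\le m\le s$, composition with $\zeta(t)$ or $\zeta(t)^{-1}$ is bounded on $H^m$, with norm depending only on $\Om,s,R,T$. This is the usual $H^m$ estimate for the transport equation $\dot g=0$.

Finally we state the two local existence theorems, which are also the starting point of \cite{DE}.

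\begin{theorem}\label{localcomp}
Fix the pressure law, with $p'>0$, and an integer $m>\frac n2+1$. Let $U_0\in H^m$ satisfy $\langle\partial_t^ju(0),\nu\rangle=0$ on $\partial\Om$ for $0\le j\le m-1$. Then \eqref{comp} has a solution $U\in X^m$ on an interval whose length depends only on $\Om$, $m$, $p$ and a bound for $\|U_0\|_m$. In particular, it continues as long as $\|U\|_m$ stays bounded. It is unique among $C^1$ solutions.
\end{theorem}

See \cite{S}, and also \cite{E2,BV1,A}. The emphasis of these papers is on $n=2,3$; the preprint version of \cite{A} is set in arbitrary dimension. We use no uniformity in $k$ from them.

\begin{theorem}\label{localincomp}
Let $v_0\in H^s$ be divergence free and tangent to $\partial\Om$. Then \eqref{incomp} has a unique solution $v\in C([0,T],H^s)$ with $v(0)=v_0$. The time $T>0$ and a bound for $\|v\|_s$ depend only on $\Om$, $s$ and a bound for $\|v_0\|_s$.
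\end{theorem}

See \cite{EM,BB,KL}.

\end{document}
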